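\documentclass{amsart}
\usepackage{amsmath,amscd,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbf E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}
\title{The Brauer--Manin obstruction for pro-$p$ embedding problems}
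\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
P\'al and Schlank attached a Brauer--Manin obstruction to finite embedding problems over global fields and asked for a failure of the local-global principle which it does not explain. We study this question for infinite pro-$p$ kernels, where $p$ is odd. The obstruction is the only one, both to solvability and to prescribing finitely many local solutions, when the kernel is finitely presented and is filtered by subgroups generated by potential tame inertia elements. This gives a necessary and sufficient condition for a mod $p$ Galois representation with arbitrary image to have a $p$-adic lift with given determinant of finite order. In the other direction, over every global field we construct an embedding problem with $p$-adic analytic kernel which has no Brauer--Manin obstruction and no solution.
\end{abstract}
\maketitle

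\section{Introduction}

Let $F$ be a global field with separable closure $\overline F$ and absolute Galois group $\Gamma$, and let $p\ne\mathrm{char}(F)$ be an odd prime. A \emph{pro-$p$ embedding problem} $\E$ over $F$ is a diagram of continuous homomorphisms
$$\begin{CD} @.\Gamma\\ @.@VV\psi V\\ G_1@>\phi>>G_2\end{CD}$$
in which $G_1$ is profinite, $G_2$ is finite, $\phi$ is onto, and $N=\Ker(\phi)$ is a pro-$p$ group. A solution is a continuous lift $\Gamma\to G_1$ of $\psi$. It is \emph{proper} if its image contains $N$. We write $\Sol(\E)$ for the set of solutions up to conjugation by $N$.

For each place $v$ fix an embedding $\iota_v:\Gamma_v\to\Gamma$ of the absolute Galois group of $F_v$; this gives a local problem $\E_v$. An \emph{ad\`elic solution} is a family $h=(h_v)$ of local solutions which, modulo any given open normal subgroup of $G_1$, is unramified at almost all places. We call it \emph{finitely ramified} if almost all $h_v$ are themselves unramified. Following P\'al and Schlank \cite{PS} (see also \cite{St}), put $\Gamma(\E)=G_1\times_{G_2}\Gamma$ and let $\Br(\E)$ be the cokernel of $H^2(\Gamma,\overline F^*)\to H^2(\Gamma(\E),\overline F^*)$. Writing $h_v^*$ for the pull-back along $(h_v,\iota_v):\Gamma_v\to\Gamma(\E)$, we have the Brauer--Manin pairing
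$$\langle h,\alpha\rangle=\sum_v\inv_v(h_v^*\alpha)\in\mathbb Q/\Z\qquad(\alpha\in\Br(\E)).$$
Let $\Sol^{\Br}_{\mathbb A}(\E)$ be the set of ad\`elic solutions orthogonal to $\Br(\E)$. By reciprocity it contains the localisation of every global solution.

For finite kernels much is known about the converse. It holds for abelian kernels of order prime to the characteristic by \cite{PS}. Over number fields Neukirch \cite{Ne} treated solvable kernels under a hypothesis on roots of unity which excludes any obstruction. Harpaz and Wittenberg \cite{HW} proved the sufficiency of the obstruction in the supersolvable case, and Demeio \cite{De} in the solvable case. These results do not pass to the limit. A solution at a finite level ramifies at auxiliary places, where it need not lift to $G_1$, and the sets of solutions are not compact. Indeed a torsion-free kernel may admit no tame ramification at all. This leads to the following condition, which is a variant of the stable inertial generation of Hajir, Larsen, Maire and Ramakrishna \cite{HLMR}.

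\begin{defn}\label{tame} An element $\tau\in N$ is \emph{tame} if for every open subgroup $U\le N$ there is a power $m$ of $p$ with the following property: for every positive integer $q\equiv1\bmod m$ there is a $\sigma\in U$ with $\sigma\tau\sigma^{-1}=\tau^q$. We say that $\E$ is \emph{tamely filtered} if $N$ is finitely presented and there is a chain $N=N_0\supseteq N_1\supseteq\cdots$ of open normal subgroups of $G_1$, with trivial intersection, such that every $N_i/N_{i+1}$ is elementary abelian and every $N_i$ is topologically generated by tame elements.
\end{defn}

Torsion elements are tame, and so are elementary matrices in congruence subgroups of $SL_n(\Z_p)$. Powers and $G_1$-conjugates of tame elements are tame. In Section 2 we define a group $\B(\E)$ which maps to $\Br(\E)$. It is finite when $N$ is finitely presented, and it is zero when the field cut out by $\psi$ does not contain $\mu_p$. Our main result is the following.

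\begin{thm}\label{main} Assume that $\E$ is tamely filtered. Let $h$ be an ad\`elic solution orthogonal to $\B(\E)$ and let $S$ be a finite set of places. Then $\E$ has a proper solution whose restriction to $\Gamma_v$ is $N$-conjugate to $h_v$ for every $v\in S$. In particular
$$\Sol(\E)\neq\emptyset\ \Leftrightarrow\ \Sol^{\Br}_{\mathbb A}(\E)\neq\emptyset.$$
\end{thm}

The principal example is the lifting problem for Galois representations. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with maximal ideal $\mathfrak m$. Let $\overline\rho:\Gamma\to GL_n(\mathcal O/\mathfrak m^k)$ be continuous, where $k\geq1$, and let $\nu:\Gamma\to\mathcal O^*$ be a character of finite order lifting $\det\overline\rho$. The lifts of $\overline\rho$ to $GL_n(\mathcal O)$ with determinant $\nu$ are the solutions of a pro-$p$ embedding problem $\E(\overline\rho,\nu)$, whose kernel is the congruence subgroup of level $\mathfrak m^k$ in $SL_n(\mathcal O)$.

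\begin{cor}\label{reps} For $v$ in a finite set $S$ let $\rho_v:\Gamma_v\to GL_n(\mathcal O)$ be a lift of $\overline\rho|_{\Gamma_v}$ with determinant $\nu$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] there is a lift $\rho:\Gamma\to GL_n(\mathcal O)$ of $\overline\rho$ with determinant $\nu$ such that $\rho|_{\Gamma_v}$ is $N$-conjugate to $\rho_v$ for all $v\in S$;
\item[$(ii)$] there is such a lift whose image contains the congruence subgroup $N$;
\item[$(iii)$] the $\rho_v$ extend to an ad\`elic solution orthogonal to the finite group $\B(\E(\overline\rho,\nu))$.
\end{enumerate}
If the field cut out by $\overline\rho$ and $\nu$ does not contain $\mu_p$, then $(iii)$ only asks for a local lift with determinant $\nu$ at each place.
\end{cor}

The lifting methods of Ramakrishna \cite{Ra}, Khare--Larsen--Ramakrishna \cite{KLR} and Fakhruddin--Khare--Patrikis \cite{FKP} work under hypotheses on the residual representation which rule out global obstructions. Here there is no hypothesis on $\overline\rho$. On the other hand our lifts, like those of \cite{Ra} and \cite{KLR} and unlike those of \cite{FKP}, may ramify at infinitely many places.

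Taking $G_2=1$ we get a realisation theorem. For number fields not containing $\mu_p$ a result of this kind, which does not need finite presentation, is proved in \cite{HLMR}.

\begin{cor}\label{igp} Let $N$ be a pro-$p$ group such that the problem $N\to1$ is tamely filtered. Then $N$ is the Galois group of a tamely ramified extension of $F$ in which any given finite set of places splits completely.
\end{cor}

P\'al and Schlank ask in \cite{PS} for an embedding problem whose unsolvability is not explained by their obstruction. Our second theorem provides one among compact $p$-adic Lie groups. It also shows that in Theorem \ref{main} it is not enough for $N$ alone to be generated by tame elements.

\begin{thm}\label{counter} For every global field $F$ there are infinitely many primes $p$ for which there is a pro-$p$ embedding problem $\E$ over $F$ such that:
\begin{enumerate}
\item[$(i)$] $N$ is a metabelian $p$-adic Lie group, topologically generated by elements of order $p$;
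\item[$(ii)$] $\Sol^{\Br}_{\mathbb A}(\E)\ne\emptyset$, and every finite quotient of $\E$ has a proper solution;
\item[$(iii)$] $\Sol(\E)=\emptyset$.
\end{enumerate}
\end{thm}

We do not settle their question for finite kernels. Over number fields a finite counter-example would have a non-solvable kernel by \cite{De}, and it would contradict Colliot-Th\'el\`ene's conjecture on rationally connected varieties. We also do not treat $p=2$.

The proof of Theorem \ref{main} descends one layer of the filtration at a time, and its outline is that of Demeio \cite{De}. As in his work, a device of Shafarevich (see \cite[Chapter IX]{NSW}) makes the auxiliary decomposition groups cyclic, and the remaining obstruction is removed by controlling its differences of order at most three, an idea which goes back to Smith \cite{Sm}. We cannot quote the theorems of \cite{De}, since we have to prescribe the auxiliary inertia and to control all the lower layers at once. We work directly with group cochains instead. The arithmetic inputs are class field theory, Poitou--Tate duality and the abelian case from \cite{PS}.

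\begin{cont} Section 2 introduces $\B(\E)$ and proves a version of Harari's formal lemma. Section 3 constructs cohomology classes with cyclic auxiliary ramification of prescribed type. Section 4 shows that such classes can be given arbitrary values under a pairing in degree three. Section 5 contains the inductive step. Theorem \ref{main} and its corollaries are proved in Section 6, and Theorem \ref{counter} in Section 7.
\end{cont}

\section{A finite part of the Brauer group}

\begin{notn}\label{not2} Let $\mu\subset\overline F^*$ be the group of roots of unity of $p$-power order, written additively when it is a coefficient module, and let $\chi:\Gamma\to\Z_p^*$ be the cyclotomic character. All cochains are continuous and normalised. For a profinite group $H$ acting on $\mu$ let $C(H)$ be its cochain complex with values in $\mu$. For a surjection $H\to H'$ compatible with the actions we regard $C(H')$ as a subcomplex of $C(H)$ and put
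$$B(H,H')=H^2\big(C(H)/C(H')\big).$$
So an element of $B(H,H')$ is represented by a $2$-cochain on $H$ whose coboundary comes from $H'$.

Write $\Pi=\Gamma(\E)$. We have $H^3(\Gamma,\overline F^*)=H^3(\Gamma,\mu)=0$. Moreover $H^j(N,\overline F^*)=H^j(N,\mu)$ for $j>0$, since $\overline F^*/\mu$ is uniquely $p$-divisible. The Hochschild--Serre spectral sequence therefore identifies $\Br(\E)$ with the cokernel of $H^2(\Gamma,\mu)\to H^2(\Pi,\mu)$, which is $B(\Pi,\Gamma)$. It also gives an exact sequence
\begin{equation}\label{HS}
0\to H^1(\Gamma,\Hom(N,\mu))\to\Br(\E)\to H^2(N,\mu)^\Gamma.
\end{equation}
Let $\G$ and $\Gamma_0$ be the image and the kernel of $(\psi,\chi):\Gamma\to G_2\times\Z_p^*$. Let $D$ be the preimage of $\G$ in $G_1\times\Z_p^*$, so that $\Pi=D\times_\G\Gamma$. We define
$$\B(\E)=B(D,\G),$$
and map this group to $\Br(\E)$ by inflation.
\end{notn}

\begin{lemma}\label{finite} Let $N'\le N$ be an open normal subgroup of $G_1$. If $N$ is finitely presented, then $B(D,D/N')$ is finite; in particular $\B(\E)$ is finite. If the field cut out by $\psi$ does not contain $\mu_p$, then $\B(\E)=0$.
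\end{lemma}
\begin{proof} There is an exact sequence $H^2(D,\mu)\to B(D,D/N')\to H^3(D/N',\mu)$. For $\gamma\in\Ker(\psi)$ the element $(1,\chi(\gamma))$ is central in $D$, so $\chi(\gamma)-1$ annihilates both outer terms. It is non-zero for some $\gamma$, and under the last hypothesis it is a unit for some $\gamma$. Hence for a suitable power $m$ of $p$ the outer terms are quotients of $H^2(D,\mu_m)$ and $H^3(D/N',\mu_m)$. These groups are finite, because $N$ is finitely presented and $D/N'$ has an open subgroup isomorphic to $\Z_p$.
\end{proof}

The subgroup $N\times\Gamma_0$ of $\Pi$ acts trivially on $\mu$. A class in $H^2(\Pi,\mu)$ thus defines a central extension of $N\times\Gamma_0$, and commutators in this extension give a bimultiplicative map $N\times\Gamma_0\to\mu$. This map depends only on the image $\alpha\in\Br(\E)$ of the class. We denote it by $\partial\alpha$.

\begin{lemma}\label{partial} If $\partial\alpha=0$, then $\alpha$ lies in the image of $\B(\E)$.
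\end{lemma}
\begin{proof} Let $K=C(\Pi)/(C(D)+C(\Gamma))$. Since $C(D)\cap C(\Gamma)=C(\G)$, we have an exact sequence $B(D,\G)\to B(\Pi,\Gamma)\to H^2(K)$. The groups $\Pi,D,\Gamma,\G$ are extensions of $\G$ by $N\times\Gamma_0,N,\Gamma_0,1$. The Hochschild--Serre construction, applied to this square, gives a spectral sequence $H^i(\G,K^j)\Rightarrow H^{i+j}(K)$, where $K^j$ is the cokernel of
$$H^j(N,\mu)\oplus H^j(\Gamma_0,\mu)\to H^j(N\times\Gamma_0,\mu).$$
By the K\"unneth formula $K^0=K^1=0$, and commutators identify $K^2$ with the group of continuous bimultiplicative maps. So $H^2(K)$ injects into $K^2$, and the image of $\alpha$ there is $\partial\alpha$.
\end{proof}

\begin{defn}\label{level} A \emph{level} is a triple $(U,L,m)$, where $U\le N$ is an open normal subgroup of $G_1$, $m>1$ is a power of $p$ which kills $N/U$, and $L/F$ is a finite Galois extension containing $\mu_{m^2}$ and the field cut out by $\psi$. Let $\Gamma_L$ be the absolute Galois group of $L$. A cochain on $\Pi$ \emph{has this level} if it takes values in $\mu_m$ and is inflated from $\Pi/(U\times\Gamma_L)$. The level is \emph{adapted} to a tame element $\tau$ if $L$ contains $\mu_{m'}$ for a power $m'$ of $p$ which has the property of Definition \ref{tame} for $\tau$ and $U$. Finitely many cochains always have a common level adapted to finitely many given tame elements.

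Let $v\nmid p$ be a finite place with $\psi\iota_v=1$, with uniformiser $\varpi$ and residue field of order $q$. The Galois group of $F_v^{un}(\varpi^{1/p^\infty})/F_v$ is $\Z_p\rtimes\widehat\Z$. It has an inertia generator $t$ and a Frobenius element $f$ fixing a compatible system of $p$-power roots of $\varpi$, with $ftf^{-1}=t^q$. If $\tau\in N$ and $\sigma\in U$ satisfy $\sigma\tau\sigma^{-1}=\tau^q$, then $t\mapsto\tau$, $f\mapsto\sigma$ defines a solution of $\E_v$. We call it a \emph{special solution} of type $\tau$. If the level is adapted to $\tau$, it exists whenever $v$ splits in $L\cap F(\mu)$.
\end{defn}

\begin{lemma}\label{special} Let $v\nmid p$ be a finite place which splits in $L$. The pull-back of a cochain of level $(U,L,m)$ along a special solution is inflated from $\Gal(F_v(\varpi^{1/m})/F_v)$. Every $2$-cocycle on $\Gamma_v$ with values in $\mu_m$ which is inflated from this group is a coboundary.
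\end{lemma}
\begin{proof} The map $\Gamma_v\to\Pi/(U\times\Gamma_L)$ kills $f$ and $t^m$, which gives the first claim. As $\mu_{m^2}\subset F_v$, the quotient $\Z/m$ of $\Gamma_v$ lifts to a quotient $\Z/m^2$, and the inflation $H^2(\Z/m,\mu_m)\to H^2(\Z/m^2,\mu_m)$ is zero.
\end{proof}

The next result is an analogue of Harari's formal lemma \cite{Ha}.

\begin{prop}\label{formal} Assume that $N$ is topologically generated by tame elements. Let $h$ be a finitely ramified ad\`elic solution orthogonal to $\B(\E)$, let $S$ be a finite set of places, and let $A\le H^2(\Pi,\mu)$ be a finite subgroup. Then we can change $h$ at finitely many places outside $S$ so that it becomes orthogonal to $A$.
\end{prop}
\begin{proof} We first show that if $\partial\alpha\ne0$, then for infinitely many $v$ some solution of $\E_v$ pulls $\alpha$ back to a non-zero class. Choose a tame $\tau$ and a $\gamma\in\Gamma_0$ with $\partial\alpha(\tau,\gamma)\ne0$, and a level $(U,L,m)$ adapted to $\tau$ for a cocycle representing $\alpha$. Let $v\nmid p$ be unramified in $L$, with Frobenius conjugate to $\gamma$ in $\Gal(L/F)$. After conjugating the pair $(\tau,\gamma)$ in $\Pi$ we may assume that the Frobenius is $\gamma$.

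Since $\gamma\in\Gamma_0$, there is a special solution $h'_v$ of type $\tau$, and $q\equiv1\bmod m^2$. If $h_v'^*\alpha$ vanished in $H^2(\Gamma_v,\mu_m)\subset\Br(F_v)$, then $\tau$ and $\gamma$ would have lifts to the corresponding extension by $\mu_m$ such that $\tilde\gamma\tilde\tau\tilde\gamma^{-1}=\tilde\tau^q$. But $\tilde\tau^{m^2}=1$, so these lifts would commute, a contradiction.

Now let $X$ be the group of characters of $A$ generated by those which are given by local solutions at infinitely many places. By the above and Lemma \ref{partial}, the character $\langle h,\cdot\rangle$ kills the annihilator of $X$. So $-\langle h,\cdot\rangle$ is a sum of such generators. Almost all $h_v$ give the zero character, and we replace finitely many of them accordingly.
\end{proof}

\section{Cohomology classes with cyclic ramification}

\begin{notn}\label{not3} In this section and the next, $L/F$ is a finite Galois extension with group $G$ which contains a primitive $p$-th root of unity $\zeta$. Let $V$ be a finite $\Fp[G]$-module, let $V^\vee=\Hom(V,\mu_p)$, and let $R\subseteq V$ be a spanning set which is stable under $G$ and under multiplication by scalars. Let $T$ be a non-empty finite set of places containing the archimedean places, those above $p$, and those ramified in $L$. Let $\Gamma_T$ be the Galois group of the maximal extension of $F$ unramified outside $T$, and put
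$$\Lambda_T=\Ker(\Gamma\to\Gamma_T),\qquad M=\Hom_G(\Gamma_L/\Lambda_T,V^\vee).$$
The group $M$ is finite.

A cocycle or a class $y$ in $H^1(\Gamma,V)$ is \emph{admissible} if every $v\notin T$ at which it ramifies splits in $L$, and $y$ maps the inertia group $I_v$ into $R$. An admissible $y$ is \emph{cyclic} if $y(\Gamma_v)=y(I_v)$ at these places, and it is \emph{full} if $y(\Lambda_T)=V$.
\end{notn}

\begin{lemma}\label{linear} Let $\xi_v\in H^1(\Gamma_v,V)$ for $v\in T$, and let $\lambda:M\to\mathbb Q/\Z$ be a homomorphism. Assume that
$$\lambda(f|_{\Gamma_L})+\sum_{v\in T}\inv_v(f\cup\xi_v)=0\qquad(\forall f\in H^1(\Gamma_T,V^\vee)).$$
Then there is an admissible class $y$ with localisations $\xi_v$ on $T$, whose set $\Sigma$ of ramified places outside $T$ satisfies $\lambda(f)=\sum_{v\in\Sigma}\inv_v(f\cup y)$ for all $f\in M$.
\end{lemma}
\begin{proof} Let $v\notin T$ split in $L$, and let $\xi_v:\Gamma_v\to V$ be a homomorphism sending a generator of tame inertia to $\tau\in R$. Then $f\mapsto\inv_v(f\cup\xi_v)$ is a non-zero multiple of $f\mapsto f(\mathrm{Frob}_v)(\tau)$. By Chebotarev's theorem these characters span the dual of $M$, even if finitely many places are excluded. So $\lambda$ is a sum of such characters at a finite set $\Sigma$ of distinct places.

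By the Poitou--Tate sequence \cite[Theorem I.4.10]{Mi}, the image of $H^1(\Gamma_{T\cup\Sigma},V)$ in
$$\prod_{v\in T}H^1(\Gamma_v,V)\times\prod_{v\in\Sigma}H^1(\Gamma_v,V)/H^1_{un}(\Gamma_v,V)$$
is the annihilator of $H^1(\Gamma_T,V^\vee)$. Hence it contains $(\xi_v)$.
\end{proof}

\begin{notn} For a place $w\nmid T$ of $L$ and for $a\in L_w^*/L_w^{*p}$ with $w(a)=0$ in $\Fp$, let $\zeta^{\ell_w(a)}$ be the $p$-th power residue symbol. Then $\ell_{gw}(ga)=\chi(g)\ell_w(a)$ for $g\in G$. Let $P$ be a place of $L$ over a place outside $T$ which splits in $L$. We call $\pi\in L^*$ a \emph{prime element} at $P$ if it is a $p$-th power at all places over $T$, and modulo $p$ its valuation is $1$ at $P$ and $0$ elsewhere. Hilbert's reciprocity law gives
\begin{equation}\label{weil}
\ell_P(a)=\sum_{w\nmid T,\ w\ne P}w(a)\ell_w(\pi)\qquad(a\in L^*,\ P(a)\equiv0\bmod p).
\end{equation}
The values $\ell_w(\pi)$ can be prescribed at any finite set of places $w\nmid T$, with $P$ outside any given finite set. This is Chebotarev's theorem for the finite quotient of the id\`ele class group of $L$ by the $p$-th powers and by the units away from $T$ and these places.
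\end{notn}

\begin{lemma}[Shafarevich's device]\label{pair} There are prime elements $\pi,\pi'$ at places $P,P'$, lying over distinct places of $F$ outside any given finite set, such that $\ell_w(\pi)=\ell_w(\pi')$ takes prescribed values at finitely many $w\nmid T$, and
$$\ell_P(g(\pi\pi'))=\ell_{P'}(g(\pi\pi'))=0\qquad(\forall g\in G-\{1\}).$$
\end{lemma}
\begin{proof} For prime elements $\pi_i$ at places $P_i$ over distinct places of $F$, and for $g\neq1$, put $b_{ij}(g)=\ell_{P_i}(g\pi_j)$. By (\ref{weil}) we have $b_{ij}(g)=\chi(g)b_{ji}(g^{-1})$. Choose $\pi_1,\pi_2,\ldots$ successively, with the prescribed values and with $b_{ij}=-b_{ii}$ for $i<j$. The symmetry then gives $b_{ji}=-b_{ii}$ as well. There are $i<j$ with $b_{ii}=b_{jj}$, and we take $\pi=\pi_i$ and $\pi'=\pi_j$.
\end{proof}

We identify $H^1(\Gamma_L,V)$ with $L^*\otimes V$ by means of $\zeta$. Under this identification $g\in G$ acts by $a\otimes\tau\mapsto ga\otimes\chi(g)^{-1}g\tau$.

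\begin{prop}\label{cyclic} Let $y$ be an admissible class such that $\sum_{v\in T}\inv_v(y\cup_\beta y)=0$ for every $G$-equivariant alternating pairing $\beta:V\times V\to\mu_p$. Then there is a full cyclic class of the form $y+\sum_j\Cor_{L/F}(\pi_j\otimes\tau_j)$, where the $\pi_j$ are prime elements and $\tau_j\in R$.
\end{prop}
\begin{proof} Let $\Sigma$ contain one place of $L$ over each place outside $T$ at which $y$ ramifies. For $w\in\Sigma$ write the localisation of $y$ as
$$\varpi_w\otimes\tau_w+e_w\otimes u_w,$$
where $\varpi_w$ is a uniformiser and $e_w$ is a unit with $\ell_w(e_w)=1$. We want to make every $u_w$ zero.

Given $a=(a_{w,g})\in\Fp^{\Sigma\times G}$ and a non-zero $\tau\in R$, choose $\pi,\pi'$ as in Lemma \ref{pair} with $\ell_{g^{-1}w}(\pi)=a_{w,g}$, and add $\Cor(\pi\pi'\otimes\tau)$ to $y$. Call this the \emph{move} $(a,\tau)$. It changes nothing at $T$, and it adds $2\sum_ga_{w,g}\,g\tau$ to $u_w$. It also adds $P$ and $P'$ to $\Sigma$. At both we use the class of $\pi\pi'$ as uniformiser. Then $\tau_P=\tau_{P'}=\tau$, and by (\ref{weil})
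$$u_P=u_{P'}=r(a),\qquad\text{where}\quad r(a)=\sum_{w,g}a_{w,g}\,\chi(g)g^{-1}\tau_w.$$
First make the moves $(0,\tau)$, with $\tau$ running through a basis of $V$ contained in $R$. From then on $y$ is full and $r$ is onto.

Let $Q=(V(-1)\otimes V)_G$, where $V(-1)$ is $V$ with its action twisted by $\chi^{-1}$. Interchanging the factors is an involution of $Q$. Put $\theta=\sum_w\tau_w\otimes u_w\in Q$. The pairings $\beta$ of the statement are exactly the linear forms on $Q$ which vanish on the symmetric elements. The invariant of $y\cup_\beta y$ at the place below $w\in\Sigma$ is $\beta(\tau_w,u_w)$ times a non-zero constant which does not depend on $w$. So reciprocity and our hypothesis show that $\theta$ is symmetric. The move $(a,\tau)$ adds $2(r(a)\otimes\tau+\tau\otimes r(a))$ to $\theta$. Since $p$ is odd, after finitely many moves we have $\theta=0$.

Identify $\Fp^{\Sigma\times G}$ with the free $\Fp[G]$-module $W$ on symbols $[w]$, by $a\mapsto\sum a_{w,g}\,g^{-1}[w]$. Then $r:W\to V(-1)$ is $G$-linear, and $\theta$ is the image of
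$$u=\sum_w[w]\otimes u_w\in(W\otimes V)_G=V^\Sigma.$$
The move $(a,\tau)$ adds $2a\otimes\tau$ to $u$. As $\theta=0$, right exactness gives $u=-2\sum_ja_j\otimes\tau_j$ with $r(a_j)=0$ and $\tau_j\in R$. Make the moves $(a_j,\tau_j)$ one after another, extending $a_j$ by zero to the places added in the meantime. At the end $u_w=0$ at all places of $\Sigma$, old and new.
\end{proof}

\section{A pairing in degree three}

\begin{defn}\label{trace} For a finite place $v\nmid p$ call a cochain on $\Gamma_v$ \emph{unramified} if it is inflated from $\Gamma_v/I_v$. Let $c$ be a $3$-cocycle in $C(\Gamma)$. For every $v$ let $\eta_v\in C^2(\Gamma_v)$ satisfy $d\eta_v=\iota_v^*c$, and assume that almost all $\eta_v$ are unramified. Choose $\epsilon\in C^2(\Gamma)$ with $d\epsilon=c$ and put
$$\tr(c,(\eta_v))=\sum_v\inv_v(\eta_v-\iota_v^*\epsilon).$$
This is additive, and by reciprocity it does not depend on $\epsilon$. Since $\widehat\Z$ has cohomological dimension one, the sum is finite, and it does not change when one unramified $\eta_v$ is replaced by another.
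\end{defn}

\begin{lemma}\label{conj} Let $\gamma\in\Gamma$ act trivially on $\mu$, and write $g'=\gamma g\gamma^{-1}$ for $g\in\iota_v(\Gamma_v)$. The trace does not change if we replace $\iota_v$ by $\iota_v'=\gamma\iota_v\gamma^{-1}$ and $\eta_v$ by $\eta_v-k_\gamma c$, where
$$(k_\gamma c)(g_1,g_2)=c(\gamma,g_1,g_2)-c(g_1',\gamma,g_2)+c(g_1',g_2',\gamma).$$
If $c$ is inflated from $\Gamma_T$ and $\gamma\in\Lambda_T$, then $k_\gamma c=0$.
\end{lemma}
\begin{proof} Put $(k_\gamma\epsilon)(g)=\epsilon(\gamma,g)-\epsilon(g',\gamma)$. The usual homotopy formula for conjugation reads $\iota_v^*\epsilon-\iota_v'^*\epsilon=dk_\gamma\epsilon+k_\gamma c$. The last claim holds because $c$ is normalised.
\end{proof}

\begin{defn}\label{pairing} Let $y:\Gamma\to V$ be a cocycle whose set $\Sigma$ of ramified places outside $T$ splits in $L$. Suppose that $n=(n_v)\in V^T$ satisfies $\iota_v^*y=dn_v$ for all $v\in T$. For a $2$-cocycle $\delta$ on $G$ with values in $V^\vee$ put
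$$[\delta;y,n]=\tr(\delta\cup y,(\eta_v)),$$
where $\eta_v=\delta\cup n_v$ for $v\in T$, $\eta_v=0$ for $v\in\Sigma$, and $\eta_v$ is unramified otherwise. This is additive in $\delta$ and in $(y,n)$.

Suppose that $\delta=d\kappa$ for a cochain $\kappa$ on $\Gamma_T$. Then we may take $\epsilon=\kappa\cup y$. For $v\in T$ we have $\delta\cup n_v-\kappa\cup dn_v=d(\kappa\cup n_v)$, and therefore
\begin{equation}\label{kappa}
[\delta;y,n]=-\sum_{v\in\Sigma}\inv_v(\kappa\cup y).
\end{equation}
This vanishes if $\kappa$ is inflated from $G$. In particular the pairing depends only on the class of $\delta$ in $H^2(G,V^\vee)$.
\end{defn}

\begin{prop}\label{prescribe} Let $\lambda:H^2(G,V^\vee)\to\mathbb Q/\Z$ be a homomorphism. After conjugating each $\iota_v$, for $v\in T$, by a suitable element of $\Lambda_T$, there is a full cyclic cocycle $y$ such that $y\circ\iota_v=0$ for all $v\in T$ and $[\delta;y,0]=\lambda(\delta)$ for all $\delta$.
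\end{prop}
\begin{proof} Consider the inflation-restriction sequence
$$H^1(\Gamma_T,V^\vee)\to M\xrightarrow{\ \mathrm{tg}\ }H^2(G,V^\vee)\to H^2(\Gamma_T,V^\vee),$$
in which $\mathrm{tg}(\kappa|_{\Gamma_L})$ is the class of $d\kappa$. Apply Lemma \ref{linear} with $\xi_v=0$ and with the character $-\lambda\circ\mathrm{tg}$. By (\ref{kappa}) we get an admissible pair $(y,n)$ whose pairing agrees with $\lambda$ on the image of $\mathrm{tg}$.

Next, the pairs with $\Sigma=\emptyset$ detect every $\delta$ which is non-zero in $H^2(\Gamma_T,V^\vee)$. If $\delta$ is non-zero at some $v\in T$, this follows from local duality, taking $y=0$ and $n_v\in V^{\Gamma_v}$. Otherwise $\delta$ is locally trivial. Then, up to sign, $[\delta;y,n]$ is the Poitou--Tate pairing of $\delta$ with the locally trivial class of $y$, in the explicit form given in \cite[\S I.4]{Mi}, and that pairing is perfect. So after adding a pair with $\Sigma=\emptyset$ we have $[\,\cdot\,;y,n]=\lambda$.

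Now make $y$ full and cyclic by Proposition \ref{cyclic}. We claim that $n$ can be adjusted so that the pairing is unchanged. By Shapiro's lemma $\Cor(\pi\otimes\tau)$ is the image of a cocycle $z$ with values in $V_1=\mu_p\otimes\Fp[G]$ under a $G$-linear map $V_1\to V$. For $v\in T$ we have $\iota_v^*z=dm_v$ for some $m_v\in V_1$, and outside $T$ the cocycle $z$ ramifies only at a place which splits in $L$. The pairing of $\delta$ with the image of $(z,m)$ is the pairing of the image of $\delta$ in $H^2(G,V_1^\vee)=0$ with $(z,m)$, so it is zero.

Finally, as $y$ is full, for $v\in T$ there is a $\gamma\in\Lambda_T$ with $y(\gamma)=n_v$. For $g\in\iota_v(\Gamma_v)$ we get $y(\gamma g\gamma^{-1})=n_v+y(g)-gn_v=0$. Since $\gamma$ is trivial in $G$, we have $k_\gamma(\delta\cup y)=\delta\cup n_v$. The proposition follows from Lemma \ref{conj}.
\end{proof}

\section{Descent along one layer}

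\begin{prop}\label{step} Assume that $N$ is finitely presented and topologically generated by tame elements. Let $N'\le N$ be an open normal subgroup of $G_1$ such that $V=N/N'$ is elementary abelian. Let $h$ be a finitely ramified ad\`elic solution of $\E$ orthogonal to $\B(\E)$, and let $S$ be a finite set of places. Then there is a lift $\psi':\Gamma\to G_1/N'$ of $\psi$ such that:
\begin{enumerate}
\item[$(i)$] $\psi'(\Gamma_0)=V$;
\item[$(ii)$] the problem $\E'$ of lifting $\psi'$ to $G_1$ has a finitely ramified ad\`elic solution $h'$ orthogonal to $\B(\E')$, with $h_v'$ conjugate to $h_v$ under $N$ for all $v\in S$.
\end{enumerate}
\end{prop}

The proof occupies this section. During the proof we may conjugate finitely many $\iota_v$ by elements $\gamma\in\Gamma_0$. This does not affect $\E_v$ or the pairing for $\E$. At the end we return to the original embeddings by conjugating $h'_v$ with a lift of $\psi'(\gamma)^{-1}$ to $N$. That changes the map $\Gamma_v\to\Gamma(\E')$ by an inner automorphism, so it preserves the pairing for $\E'$.

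\begin{notn}\label{not5} Put $D'=D/N'$, $\Pi'=\Pi/N'$ and $A=B(D,D')$. The group $A$ is finite by Lemma \ref{finite}. We fix a cochain $\eta\in C^2(D)$ representing each of its elements, and we use the same letter for the element.

Lifts of $\psi$ to $G_1/N'$ are the same as lifts $x:\Gamma\to D'$ of $\Gamma\to\G$. Let $x$ be such a lift, and let $s$ be a finitely ramified ad\`elic solution of $\E$ with $s_v$ lifting $x\iota_v$ for all $v$. Put
$$\Phi_\eta(x,s)=\tr\big(x^*d\eta,(s_v^*\eta)\big).$$
The map $\eta\mapsto\Phi_\eta(x,s)$ is a character of $A$. If $x(\Gamma_0)=V$, then $x$ is onto. In that case $\B(\E')=A$, and $\Phi_\eta(x,s)$ is the Brauer--Manin pairing of $s$ and $\eta$ for $\E'$. So we have to make this character vanish.

Let $A_0\le A$ consist of those $\eta$ for which $d\eta$ becomes a coboundary $d\theta$ on $\Pi'$. For each $\eta\in A_0$ fix such a $\theta$, and let $\alpha_\eta=\eta-\theta$, a cocycle on $\Pi$. Taking $\epsilon=x^*\theta$ in Definition \ref{trace} we see that
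\begin{equation}\label{A0}
\Phi_\eta(x,s)=\langle s,\alpha_\eta\rangle\qquad(\eta\in A_0).
\end{equation}
Let $R\subseteq V$ be the image of the set of tame elements, and fix a tame lift of each element of $R$. All levels below are adapted to these lifts and have $U\le N'$. If $v$ splits in $L$ and $\xi:\Gamma_v\to V$ is a ramified homomorphism with $\xi(\Gamma_v)=\xi(I_v)\subseteq R$, then $\xi$ cuts out $F_v(\varpi^{1/p})$ for some uniformiser $\varpi$. Hence it lifts to a special solution.
\end{notn}

\begin{lemma}\label{first} There is a pair $(x,s)$ as above such that $x(\Gamma_0)=V$, $s_v$ is $N$-conjugate to $h_v$ for $v\in S$, and $\Phi_\eta(x,s)=0$ for all $\eta\in A_0$.
\end{lemma}
\begin{proof} The problem of lifting $\psi$ to $G_1/N'$ has finite abelian kernel. By \cite[Theorem 1.1 and Proposition 2.7]{PS} it is solvable as soon as it has an ad\`elic solution orthogonal to the finite group of its locally constant Brauer classes. Proposition \ref{formal} provides one. Fix a solution $x_0$. It identifies $\Pi'$ with $V\rtimes\Gamma$, and all solutions with cocycles $\Gamma\to V$. Let $Y:\Pi'\to V$ be the projection, which is a cocycle.

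Choose a level $(U,L,m)$ for the cocycles $\alpha_\eta$ and $Y\cup_\beta Y$, where $\eta\in A_0$ and $\beta$ runs through the equivariant alternating pairings $V\times V\to\mu_p$. We take $L$ so large that $x_0$ is trivial on $\Gamma_L$ as a map to $G_1/N'$. Let $G=\Gal(L/F)$. Apply Proposition \ref{formal} to the original $h$, so as to make it orthogonal to these cocycles and to $f\cup Y$ for all $f\in H^1(G,V^\vee)$. Let $T\supseteq S$ be as in Notation \ref{not3} and contain the places where the new $h$ ramifies. Unramified solutions at places outside $T$ pull all these classes back to zero. So for each of these classes the sum of its invariants at $h_v$ over $v\in T$ vanishes.

Let $\xi_v=h_v^*Y$ for $v\in T$. The character $f\mapsto\sum_{v\in T}\inv_v(f\cup\xi_v)$ of $H^1(\Gamma_T,V^\vee)$ kills $H^1(G,V^\vee)$, so it is induced by a character of $M$. By Lemma \ref{linear} and Proposition \ref{cyclic} there is a full cyclic class $y$ with localisations $\xi_v$ on $T$. Let $x$ be a corresponding solution. Then $x(\Gamma_0)=V$, since $\Lambda_T\le\Gamma_0$.

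For $v\in T$ let $s_v$ be a conjugate of $h_v$ lifting $x\iota_v$. At the other places let $s_v$ be a special lift if $y$ ramifies, and an unramified lift if it does not. By Lemma \ref{special} the places outside $T$ do not contribute to (\ref{A0}).
\end{proof}

\begin{notn}\label{cube} Fix $(x,s)$ and $L$ as in this proof, and add to $T$ the places where $x$ ramifies. Let $L_1$ be the compositum of $L$ and of the field cut out by $x$ in $G_1/N'$, and put $H=\Gal(L_1(\mu)/F)$. Then $x$ factors through $H$, and $H$ is a quotient of $\Gamma_T$.

Let $H_k=V^k\rtimes H$, and let $Y_k:H_k\to V$ be the last coordinate. For $J\subseteq\{1,\ldots,k\}$ we have a homomorphism
$$a_J:H_k\to D',\qquad(v_1,\ldots,v_k,g)\mapsto\Big(\sum_{j\in J}v_j\Big)\cdot x(g).$$
For $\eta\in A$ put $c_k=\sum_J(-1)^{k-|J|}a_J^*d\eta$.

Call a cochain on $H_k$ \emph{reduced} if it vanishes on each of the subgroups $v_j=0$. If $e_j$ is the endomorphism of $H_k$ which replaces $v_j$ by zero, then $\prod_j(1-e_j^*)$ is a projector onto the reduced cochains, and it commutes with $d$. The cocycles $c_k$ are reduced.
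\end{notn}

\begin{lemma}\label{degree} Let $\eta\in A-A_0$. There are an integer $e\in\{1,2,3\}$, a reduced $2$-cocycle $\delta$ on $H_{e-1}$ with values in $V^\vee$ and with non-zero class, and reduced cochains $\omega_k\in C^2(H_k)$ for $k\ge e$, such that
$$c_e=\delta\cup Y_e+d\omega_e,\qquad c_k=d\omega_k\quad(k>e).$$
\end{lemma}
\begin{proof} Use $x$ to identify $\Pi'$ with $V\rtimes\Gamma$. The inflation of $c_1$ to $\Pi'$ is $d\eta-x^*d\eta$. Its class is non-zero, because $H^3(\Gamma,\mu)=0$ and $\eta\notin A_0$. By the K\"unneth formula the projector kills $H^j(V^4,\mu)$ for $j\le3$. Hence it kills $H^3(H_4,\mu)$, and $[c_4]=0$.

We obtain $c_{k+1}$ from $c_k$ by substituting $v_k+v_{k+1}$ for the last variable and subtracting the results of substituting $v_k$ and $v_{k+1}$. So there is an $e\le3$ such that $c=[c_e]$ is non-zero and $[c_k]=0$ for all $k>e$. The vanishing of $[c_{e+1}]$ says that $c$ is additive in the last variable. In particular $(-1)^*c=-c$, where $-1$ acts on the last copy of $V$.

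Consider the Hochschild--Serre filtration for $H_e=V\rtimes H_{e-1}$. The automorphism $-1$ acts trivially on $H^3(\Z/p,\mu)$, so $c$ restricts to zero on every line of $V$. The identity of $V$ is a sum of projections onto lines, so by additivity $c$ restricts to zero on $V$. The next graded piece is a subquotient of $H^1(H_{e-1},H^2(V,\mu))$. Here too $-1$ acts trivially, since $H^2(V,\mu)$ is the group of alternating pairings. So the image of $c$ in this piece vanishes.

By the multiplicativity of the spectral sequence, the following piece is represented by the classes $\delta\cup Y_e$ with $\delta\in H^2(H_{e-1},V^\vee)$. Thus $c_e$ is the sum of a cocycle $\delta\cup Y_e$, a cocycle inflated from $H_{e-1}$, and a coboundary. Now apply the projector to this identity, and to primitives of the $c_k$ for $k>e$. The class of the resulting $\delta$ is non-zero because $c\ne0$.
\end{proof}

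\begin{lemma}\label{bias} Let $\varphi$ be a polynomial of degree at most $e$, with coefficients in $\mathbb Q/\Z$, in variables $u_{ki}\in\{0,1\}$, where $1\le k\le r$ and $1\le i\le e$. Assume that its part of degree $e$ is $\frac1p\sum_k\prod_iu_{ki}$. Then the mean value $E$ of $\exp(2\pi\sqrt{-1}\,\varphi)$ satisfies
$$|E|^{2^e}\le\big(1-2^{-e}(1-\cos(2\pi/p))\big)^r.$$
\end{lemma}
\begin{proof} Apply the Cauchy--Schwarz inequality $e$ times, once for each vector $(u_{ki})_k$. This bounds $|E|^{2^e}$ by the mean of the exponential of the mixed difference of $\varphi$ with respect to two independent copies $u,u'$ of the variables. The mixed difference is $\frac1p\sum_k\prod_i(u_{ki}-u'_{ki})$. The $r$ products are independent. Each of them equals $1$ or $-1$ with probability $2^{-e-1}$ each, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}] For each $\eta\in A-A_0$ fix the data of Lemma \ref{degree}. Choose a level $(U_2,L_2,m_2)$ for all the cochains $\eta$ and $\alpha_\eta$, with $L_1\subseteq L_2\subset L_1(\mu)$. We take it so large that every $\delta$, and every $\omega_1$ which occurs, is inflated from the quotient where $H$ is replaced by $\Gal(L_2/F)$, and that these $\omega_1$ take values in $\mu_{m_2}$.

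\smallskip\noindent\emph{A family of twists.} Let $r$ be a large integer. Assign to each $\eta\in A-A_0$ a block of $re$ indices, divided into $r$ groups of size $e=e(\eta)$, so that the blocks partition $\{1,\ldots,n\}$. We construct cocycles $y_1,\ldots,y_n:\Gamma\to V$ one after another by Proposition \ref{prescribe}. At the $j$-th stage we use the field cut out over $L_2$ by $y_1,\ldots,y_{j-1}$, and the set
$$T_j=T\cup\Sigma_1\cup\cdots\cup\Sigma_{j-1},$$
where $\Sigma_i$ is the set of places at which $y_i$ ramifies. Each $y_i$ maps $\Lambda_{T_i}$ onto $V$, while its predecessors vanish there. Hence the Galois group at stage $j$ is $V^{j-1}\rtimes\Gal(L_2/F)$.

Suppose that $j$ lies in the block of $\eta$. For a set $J'$ of $e-1$ earlier indices of this block let $\delta_{J'}$ be the pull-back of $\delta$ along the projection onto the coordinates in $J'$. The classes of the $\delta_{J'}$ are linearly independent. Indeed $\delta$ is reduced, so restriction to $V^{J'}\rtimes\Gal(L_2/F)$ kills all of them except $\delta_{J'}$, which stays non-zero. We may therefore require that
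\begin{equation}\label{values}
[\delta_{J'};y_j,0]=\begin{cases}1/p&\text{if $J'\cup\{j\}$ is one of the $r$ groups,}\\0&\text{otherwise.}\end{cases}
\end{equation}
At stage $j$ some embeddings are conjugated by elements of $\Lambda_{T_j}$. This changes neither $x\iota_v$ nor $y_i\iota_v$ for $i<j$. By Lemma \ref{conj} it changes neither $\Phi_\eta(x,s)$ nor the earlier values (\ref{values}).

Let $T'=T_{n+1}$. We have
\begin{equation}\label{vanish}
y_j\circ\iota_v=0\qquad(v\in T'-\Sigma_j).
\end{equation}
For $v\in T_j$ this holds by construction. For $v\in\Sigma_i$ with $i>j$ it holds because $v$ splits in the field cut out by $y_j$.

For $I\subseteq\{1,\ldots,n\}$ let $x_I=(\sum_{j\in I}y_j)\cdot x$. Define a lift $s_{I,v}$ of $x_I\iota_v$ as follows. For $v\in T$ take $s_v$. For $v\in\Sigma_j$ take a fixed special lift of $y_j\iota_v$ if $j\in I$, and the trivial homomorphism to $G_1$ if $j\notin I$. For $v\notin T'$ take any unramified lift. Write $\Phi_\eta(I)=\Phi_\eta(x_I,s_I)$. By (\ref{A0}) and Lemma \ref{special} we have $\Phi_\eta(I)=0$ for all $\eta\in A_0$.

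\smallskip\noindent\emph{The obstruction is a polynomial.} Let $\eta\notin A_0$, and write
$$\Phi_\eta(I)=\sum_{J\subseteq I}\Delta_J,\qquad\Delta_J=\sum_{I\subseteq J}(-1)^{|J|-|I|}\Phi_\eta(I).$$
Let $J$ have $k\ge e$ elements, the largest of which is $j$. The cocycles $y_i$ with $i\in J$ define a homomorphism $\rho:\Gamma\to H_k$, and
$$\Delta_J=\tr\big(\rho^*c_k,(\eta_{J,v})\big),\qquad\eta_{J,v}=\sum_{I\subseteq J}(-1)^{|J|-|I|}s_{I,v}^*\eta.$$
Subtracting the coboundary of $\rho^*\omega_k$ does not change the trace. It replaces $\rho^*c_k$ by $0$ if $k>e$, and by $\rho^*(\delta\cup Y_e)$ if $k=e$. It replaces $\eta_{J,v}$ by $\eta'_v=\eta_{J,v}-\iota_v^*\rho^*\omega_k$. We examine these local cochains.

For $v\notin T'$ the cochain $\eta'_v$ is unramified. Suppose that $v\in T'-\Sigma_i$ for some $i\in J$. Then $s_{I,v}$ does not depend on whether $i\in I$, so $\eta_{J,v}=0$. Also $\iota_v^*\rho^*\omega_k=0$ by (\ref{vanish}), since $\omega_k$ is reduced. Thus $\eta_v'=0$. The only remaining case is $k=e=1$ and $v\in\Sigma_j$. Then $\delta$ vanishes on $\Gamma_v$, so $\eta'_v$ is a cocycle. It takes values in $\mu_{m_2}$ and is inflated from $\Gal(F_v(\varpi^{1/m_2})/F_v)$, so it is a coboundary by Lemma \ref{special}.

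We conclude that $\Delta_J=0$ for $k>e$, and that $\Delta_J=[\delta_{J-\{j\}};y_j,0]$ when $k=e$ and $J$ lies in the block of $\eta$. So $\Phi_\eta$ is a polynomial of degree at most $e$ in the indicator variables of $I$. Fix the variables outside the block of $\eta$. By (\ref{values}) the resulting polynomial satisfies the hypothesis of Lemma \ref{bias}.

\smallskip\noindent\emph{Conclusion.} If $r$ is large enough, then for every $\eta\notin A_0$ the mean of $\exp(2\pi\sqrt{-1}\,\Phi_\eta(I))$ over all $I$ has absolute value less than $1/|A|$. For $\eta\in A_0$ the mean is $1$. Therefore
$$\sum_I\sum_{\eta\in A}\exp\big(2\pi\sqrt{-1}\,\Phi_\eta(I)\big)\neq0,$$
and so for some $I$ the character $\eta\mapsto\Phi_\eta(I)$ of $A$ is trivial. The map $x_I$ agrees with $x$ on the inertia groups at the auxiliary places of Lemma \ref{first}. These groups lie in $\Gamma_0$, and their images generate the module $V$. Hence $x_I(\Gamma_0)=V$, and we take $\psi'=x_I$ and $h'=s_I$.
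\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}] The image of $\B(\E)$ is represented by finitely many cocycles of some level $(U,L,m)$. For almost all $v\notin S$ the solution $h_v$ is unramified modulo $U$, and we replace it by an unramified solution with the same reduction. So we may assume that $h$ is finitely ramified.

Open subgroups of $N$ are finitely presented, and the tame elements of $N$ which lie in $N_i$ are tame in $N_i$. Thus Proposition \ref{step} applies to $N_0/N_1$, then to $N_1/N_2$, and so on. We get compatible homomorphisms $\psi_i:\Gamma\to G_1/N_i$, with $\psi_0=\psi$, such that $\psi_{i+1}(\Gamma)$ contains $N_i/N_{i+1}$. For $v\in S$ we also get lifts $h_v^{(i)}$ of $\psi_i\iota_v$ to $G_1$ such that $h_v^{(0)}=h_v$ and $h_v^{(i+1)}$ is $N_i$-conjugate to $h^{(i)}_v$. The limit of the $\psi_i$ is a proper solution. Its restriction to $\Gamma_v$ is the limit of the $h_v^{(i)}$, which is $N$-conjugate to $h_v$.
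\end{proof}

\begin{proof}[Proof of Corollary \ref{reps}] Let $G_1\le GL_n(\mathcal O)$ consist of the matrices whose determinant is a root of unity. Let $N_i$ be the congruence subgroup of level $\mathfrak m^{k+i}$ in $SL_n(\mathcal O)$, and let $G_2=G_1/N_0$. The pair $(\overline\rho,\nu)$ is the same as a homomorphism $\Gamma\to G_2$; this is the problem $\E(\overline\rho,\nu)$. By Theorem \ref{main} and Lemma \ref{finite} it is enough to show that it is tamely filtered.

The group $N_0$ is $p$-adic analytic, hence finitely presented \cite{DDMS}. Let $E_{ab}$ denote the matrix units. An elementary matrix $1+cE_{ab}\in N_0$ is tame. Indeed it is conjugated into its $q$-th power by the diagonal matrix with entries $\sqrt q$ and $1/\sqrt q$ in positions $a$ and $b$, and this matrix tends to $1$ as $q$ tends to $1$.

We have $N_i/N_{i+1}\cong\mathfrak{sl}_n(\mathcal O/\mathfrak m)$. This group is generated by the multiples of the $E_{ab}$ with $a\ne b$, together with those of their conjugates
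$$(1+E_{ba})E_{ab}(1-E_{ba})=E_{ab}-E_{ba}+E_{bb}-E_{aa}.$$
So every layer is generated by images of tame elements, and therefore every $N_i$ is topologically generated by tame elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{igp}] Apply Theorem \ref{main} to the trivial ad\`elic solution, with the places above $p$ included in $S$.
\end{proof}

\section{A counter-example to the sufficiency of the obstruction}

\begin{notn} Let $n=[F:\mathbb Q]$ if $F$ is a number field, and let $n=1$ otherwise. Put $d=n+2$. Let $p>d(d+1)/2$ be a prime different from $\mathrm{char}(F)$ with $\mu_p\not\subset F$; there are infinitely many. Consider the pro-$p$ group
$$\Omega=\langle x_1,\ldots,x_d\mid x_i^p,\ [x_i,x_j]^p\ \ (i<j)\rangle$$
and its closed derived series $\Omega\supseteq\Omega'\supseteq\Omega''\supseteq\Omega'''$. We have $\Omega/\Omega'=(\Z/p)^d$. The group $\Omega'$ is open, hence finitely generated, and it is generated by conjugates of the $[x_i,x_j]$. So $\Omega'/\Omega''$ is a finite elementary abelian group. Put
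$$G_1=\Omega/\Omega''',\qquad N=\Omega'/\Omega''',\qquad G_2=G_1/N.$$
The group $G_1$ has the finitely generated abelian open subgroup $\Omega''/\Omega'''$, so it is a $p$-adic Lie group. Both $G_1$ and $N$ are finitely presented and generated by elements of order $p$. The group $N$ is metabelian, and it is the Frattini subgroup of $G_1$.
\end{notn}

\begin{lemma}\label{noquot} The group $G_1$ is not a quotient of $\Gamma$.
\end{lemma}
\begin{proof} Let $b=[\Omega:\Omega'']$. The preimage $P$ of $\Omega''$ in the free pro-$p$ group on the $x_i$ is free of rank $1+(d-1)b$. Each of the $d(d+1)/2$ relators is of the form $w^p$, where $w$ has order exactly $p$ in $\Omega/\Omega''$. This can be seen in the free group of class two and exponent $p$ on the $x_i$, which is a quotient of $\Omega/\Omega''$. As $w$ centralises $w^p$, the conjugates of $w^p$ fall into at most $b/p$ conjugacy classes of $P$. Hence the $\Z_p$-rank of $\Omega''/\Omega'''$ is at least
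$$1+b\Big(d-1-\frac{d(d+1)}{2p}\Big)>bn.$$
If $G_1$ were a quotient of $\Gamma$, some extension of $F$ of degree $b$ would have more than $bn$ independent $\Z_p$-extensions. By class field theory their number is at most the absolute degree for a number field, and it is one for a function field of characteristic different from $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}] Apply Proposition \ref{step} to the problem $G_1\to1$, to its trivial ad\`elic solution, and to the layer $G_1/N$. We get a surjection $\psi:\Gamma\to G_2$ such that the resulting problem $\E$ has a finitely ramified ad\`elic solution orthogonal to $\B(\E)$. We have already checked $(i)$. A solution of $\E$ would be onto, as $N$ is the Frattini subgroup of $G_1$. So $(iii)$ follows from Lemma \ref{noquot}.

Let $\E^{ab}$ be the quotient of $\E$ by $[N,N]$. Apply Proposition \ref{step} again, now to $\E$ and to the layer $N/[N,N]$. We get an ad\`elic solution $h$ of $\E$ whose reduction modulo $[N,N]$ comes from a global solution of $\E^{ab}$.

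The field cut out by $\psi$ has $p$-power degree over $F$, so it does not contain $\mu_p$. Hence some $\gamma\in\Ker(\psi)$ has $\chi(\gamma)\not\equiv1\bmod p$. This element acts on $H^2(N,\mu)$ by the scalar $\chi(\gamma)$, so $H^2(N,\mu)^\Gamma=0$. By (\ref{HS}) every element of $\Br(\E)$ is therefore inflated from $\Br(\E^{ab})$. By reciprocity $h\in\Sol^{\Br}_{\mathbb A}(\E)$.

Finally, every finite quotient of $\E$ is tamely filtered, by the Frattini series of its kernel. The reduction of $h$ is orthogonal to its Brauer group, so it has a proper solution by Theorem \ref{main}. This proves $(ii)$.
\end{proof}

\end{document}
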